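\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathcal}
\let\eps\varepsilon
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}

\title{Splitting hypergraphs into parts with identical statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $r$-colouring of the complete $k$-uniform hypergraph on $n$ vertices admits $\ell$ disjoint vertex sets of equal size which cover all but $(r\log n)^{C}$ vertices and induce exactly the same number of edges of each colour, where $C=C(k,\ell)$. More generally, a set function of degree $k$ with values in a finite abelian group $\Gamma$ takes the same value on $\ell$ disjoint sets that omit a number of points polylogarithmic in $n|\Gamma|$. The case $k=2$ proves a conjecture, and solves a problem, of Bollob\'as, Kittipassorn, Narayanan and Scott.
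\end{abstract}

\maketitle

\section{Introduction}

Can the vertices of a hypergraph be shared out, with very little waste, into parts that induce exactly the same number of edges? Can one do this for many hypergraphs at once?

Caro and Yuster~\cite{CY} raised the first question for two parts of a graph. Write $f(n)$ for the largest integer such that every graph on $n$ vertices has two disjoint sets of $f(n)$ vertices inducing equally many edges. They showed that $n/2-f(n)=\Omega(\log\log n)$, so some waste is unavoidable. Following results on sparse graphs in~\cite{CY,AMU}, Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS} proved that $n/2-f(n)=o(n)$, and they suspected that this difference is $o(n^\eps)$ for every $\eps>0$. They also defined $g(n,r,\ell)$, the largest $g$ such that every $r$-edge-colouring of $K_n$ has $\ell$ disjoint $g$-sets inducing the same number of edges of each colour. They conjectured that $g(n,r,2)=n/2-o(n)$ and asked for the asymptotics of $g(n,r,\ell)$.

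We prove a polylogarithmic bound on the waste for every uniformity and every number of parts, with polynomial dependence on the number of colours.

\begin{theorem}\label{hyper}
For all $k,\ell\in\mathbb N$ there is a constant $C$ with the following property. Let $n\ge3$ and $r\ge2$, and colour the $k$-subsets of $[n]$ with $r$ colours. Then there are $\ell$ disjoint subsets of $[n]$ of equal size, together containing at least $n-(r\log n)^C$ vertices, which induce the same number of edges of each colour.
\end{theorem}

Thus $g(n,r,\ell)=n/\ell-O((r\log n)^{C})$ and $f(n)\ge n/2-(\log n)^{O(1)}$. We may also colour each $k$-set of vertices of a graph by the isomorphism type of the subgraph it induces, which gives the following.

\begin{corollary}\label{deck}
For fixed $k$ and $\ell$, every graph on $n$ vertices has $\ell$ disjoint induced subgraphs of the same order, at least $n/\ell-(\log n)^{O(1)}$, which contain the same number of induced copies of every graph on $k$ vertices.
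\end{corollary}

For two disjoint subgraphs containing equally many copies of a single $k$-vertex graph, the bound obtained in~\cite{CY} was $\Omega(n^{2/(2k+1)})$. The analogues of Corollary~\ref{deck} for patterns in permutations and for subwords of words over a fixed alphabet follow in the same way.

Theorem~\ref{hyper} comes from a statement about polynomials. Say that a function $F$ from the subsets of $[n]$ to an abelian group has \emph{degree at most $k$} if $F(A)=\sum_{J\subset A,\,|J|\le k}c_J$ for some coefficients $c_J$.

\begin{theorem}\label{main}
For all $k,\ell\in\mathbb N$ there is a constant $C$ with the following property. Let $\Gamma$ be a finite abelian group, let $F\colon2^{[n]}\to\Gamma$ have degree at most $k$, and let $P\ge2$ be an integer with $n,|\Gamma|\le2^P$. Then there are disjoint sets $A_1,\dots,A_\ell\subset[n]$, covering all but at most $P^C$ points, such that
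\[F(A_1)=F(A_2)=\dots=F(A_\ell).\]
\end{theorem}

To deduce Theorem~\ref{hyper}, let $F(A)\in\Z_q^{r+1}$, where $q=n^k+1$, record $|A|$ and the $r$ colour counts. For $\ell\ge2$, Theorem~\ref{main} is best possible apart from the value of $C$: if $n=P$, then $F(A)=\sum_{i\in A}2^{i-1}\in\Z_{2^P}$ is injective, so all $P$ points must be omitted. A power of $r$ is likewise needed in Theorem~\ref{hyper}. If each edge $J$ has colour $\min(J\cup\{r\})$, then parts of size at least $k$ cannot use any of the vertices $1,\dots,r-1$.

We mention two related lines of research. Alon's necklace splitting theorem~\cite{Alon} divides several measures equally using few cuts. Dupr\'e la Tour and Fujii~\cite{DF} and Hollender, Manurangsi, Meka and Suksompong~\cite{HMMS} combined its non-additive version with random rounding to balance Lipschitz set functions \emph{approximately}, when the number of parts is a prime power. We use the same combination at one step. In number theory, Birch's theorem solves systems of forms of odd degree in sufficiently many variables, and Lampert, Snowden and Ziegler~\cite{LSZ} proved that a number of variables polynomial in the number of forms suffices. Theorem~\ref{main} can be viewed as a counterpart of their result in which the variables are restricted to $0$ and $1$.

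Section~\ref{prelim} collects our tools and Section~\ref{overview} describes the plan of the proof. We prove Theorem~\ref{main} in Section~\ref{proof} and discuss some open problems in Section~\ref{conc}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
A function from a product of finite sets to an abelian group is a \emph{polynomial of degree at most $k$} if it is a sum of functions each depending on at most $k$ coordinates. We identify sets with their indicator vectors, so this agrees with the definition above. A product probability measure is \emph{$\lambda$-bounded} if, in every coordinate, each value of positive probability has probability at least $\lambda$. An \emph{$\alpha$-random} set contains each point independently with probability $\alpha$.

We write $\tv$ for the total variation distance between two distributions, or between the laws of two random variables. A \emph{character} of $\Gamma$ is a homomorphism $\theta\colon\Gamma\to\R/\Z$. For $x\in\R/\Z$, we write $\|x\|$ for its distance from $0$, and $e(x)=\exp(2\pi ix)$.

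The letter $P$ always denotes an integer at least $2$. We write $\poly(P)$ for a quantity bounded by $P^C$, where $C$ depends only on the degrees involved and, in Section~\ref{construct}, on $\ell$ and $\alpha$. In particular, $C$ never depends on the number of variables.

\subsection{Preliminary observations}
A \emph{signed sum} of a list of group elements is a linear combination of them with coefficients in $\{0,1,-1\}$. Our first observation follows from the pigeonhole principle.

\begin{proposition}\label{signed}
In an abelian group of order at most $2^P$, every list of more than $P$ elements has a non-trivial signed sum equal to zero. Hence a list in which no element is a signed sum of earlier ones has length at most $P$, and every subset $Y$ contains at most $P$ elements of which all members of $Y$ are signed sums.\qed
\end{proposition}

The next is obtained by applying Jensen's inequality $j$ times.

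\begin{proposition}\label{box}
Let $W$ have measure $\beta$ in a product of $j$ probability spaces, and take $u$ independent samples from each factor. With probability at least $\beta^{u^j}$, all $u^j$ points formed from these samples lie in $W$.\qed
\end{proposition}

We need the following standard extension of the Borsuk--Ulam theorem; see~\cite{BSS} and~\cite[Chapter~6]{Mat}. A point of the join of $N+1$ copies of $\Z_p$ is a division of a fixed interval into $N+1$ consecutive, possibly empty, pieces, in which each non-empty piece has a label in $\Z_p$. The group $\Z_p$ acts by shifting all the labels.

\begin{proposition}\label{BU}
Let $p$ be prime and $N=(p-1)M$. Every continuous map from the join of $N+1$ copies of $\Z_p$ to $\R^M$ is constant on some orbit.\qed
\end{proposition}

The following estimate will turn approximate couplings into exact ones.

\begin{proposition}\label{smooth}
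Let $|\Gamma|\le2^P$, let $\Theta$ be a non-empty set of characters, and put $|b|=\max_{\theta\in\Theta}\|\theta b\|$ for $b\in\Gamma$. Let $\xi_0,\xi_1$ be jointly distributed random elements of $\Gamma$ with $|\E\, e(\theta\xi_i)|\le e^{-3P}$ for $i=0,1$ and all $\theta\notin\Theta$. Then
\[\tv(\xi_0,\xi_1)\le\P\big(|\xi_0-\xi_1|>P^{-6}\big)+O(P^{-2}).\]
\end{proposition}

\begin{proof}
Let $\nu$ be the law of either variable, let $\rho=P^{-2}$, and suppose that $|b|\le\rho$. Fix a Schwartz function $\phi$ on $\R$ whose Fourier transform takes values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $\kappa=\sum_{j\in\Z}\rho\phi(\rho j)\delta_{jb}$. By Poisson summation, the Fourier coefficients of $\kappa$ lie in $[0,1]$ and equal $1$ on $\Theta$. Thus $\|\nu-\nu*\kappa\|_1\le2^Pe^{-3P}$. Translation by $b$ changes $\kappa$ by at most $\rho\|\phi'\|_1$ in $\ell^1$, and so it changes $\nu$ by $O(\rho)$.

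Now let $\zeta$ be independent of $(\xi_0,\xi_1)$, with $\P(\zeta=b)$ proportional to $\exp(-P^4|b|)$. Since $\P(|\zeta|>\rho)\le2^Pe^{-P^2}$, we have $\tv(\xi_i,\xi_i+\zeta)=O(\rho)$. The triangle inequality for $|\cdot|$ gives $\tv(\zeta,\zeta+b)=O(\rho)$ whenever $|b|\le P^{-6}$. The result follows on comparing $\xi_0+\zeta$ with $\xi_1+\zeta$.
\end{proof}

\subsection{Sampling from a product measure}\label{sampling}
Let $\mu$ be a $\lambda$-bounded product measure with coordinates indexed by $V$. An \emph{$m$-sample} $\omega$ consists of a uniformly random map $h\colon V\to[m]$ and points $x^1,\dots,x^m$ drawn from $\mu$, all independent. For $b\in[m]^m$, the \emph{hybrid} $x(b)$ takes its $v$th coordinate from $x^{b_{h(v)}}$. Let $\mu_\omega$ be the law of $x(b)$ when $\omega$ is fixed and $b$ is uniformly random.

\begin{proposition}\label{sample}
For every event $W$ we have $\E\,\mu_\omega(W)=\mu(W)$. If $\mu(W)\ge e^{-K}$ and $m\ge8K/\lambda$, then
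\[\Var\mu_\omega(W)\le\frac{8K}{\lambda m}\,\mu(W)^2.\]
\end{proposition}

\begin{proof}
Each hybrid has law $\mu$. If $b$ and $b'$ agree in $\rho m$ places, then $x(b')$ is obtained from $x(b)$ by keeping each coordinate independently with probability $\rho$ and resampling it otherwise. The general hypercontractivity theorem~\cite[Chapter~10]{OD} shows that the noise operator with parameter $\sqrt\rho$ is a contraction from $L^{s}(\mu)$ to $L^2(\mu)$ when $1\le s\le2$ and $\rho\le\lambda(s-1)$. Taking $s=1+\rho/\lambda$ gives
\[\P\big(x(b),x(b')\in W\big)\le\mu(W)^{2-2\rho/\lambda}\le\mu(W)^2e^{2K\rho/\lambda};\]
for $\rho>\lambda$ the first inequality is trivial. For independent uniform $b,b'$, the variable $\rho m$ is binomial with parameters $m$ and $1/m$. Writing $a=2K/(\lambda m)\le1/4$, we get $\E\, e^{2K\rho/\lambda}\le\exp(e^a-1)\le1+4a$.
\end{proof}

Although there are $m^m$ hybrids, the values of a polynomial on them have a short description. Let $f=\sum_{|I|\le k}f_I$, where $f_I$ depends only on the coordinates in $I$. For $J\subset[m]$ with $|J|\le k$ and $\beta\in[m]^J$, let $\tau_{J,\beta}=\sum_{I:\,h(I)=J}f_I(x(b))$, where $b$ is any extension of $\beta$. We call $\tau=(\tau_{J,\beta})$ the \emph{table} of $f$. It has at most $(m^2+1)^k$ entries, and
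\[f(x(b))=\sum_J\tau_{J,b|_J}.\]
So the table determines the value of $f$ on each hybrid, and hence the law of $f$ under $\mu_\omega$. Note also that the table is a polynomial of degree at most $k+k^2$ in the independent variables $h(v)$ and $x^i_v$.

\section{Overview of our strategy}\label{overview}

A topological argument applied directly to $F$ cannot give exact equality, since moving one vertex may change $F$ completely. We therefore discard a few vertices at random, and attach to a set $A$ the \emph{law} $\nu_A$ of the value of $F$ on what remains of $A$. If disjoint sets have nearly the same law, then some value is attainable in all of them.

Two facts allow us to find such sets. The first is that the law of a polynomial is determined, up to a small error, by $\poly(P)$ Lipschitz real measurements, however many variables the polynomial has. The second is that the random discarding can be arranged so that, for all but a tiny proportion of sets $A$, moving one vertex hardly changes $\nu_A$. We then equalise the measurements using Proposition~\ref{BU}, and round off the few vertices that were cut. It is essential that the number of measurements does not depend on the number of vertices discarded.

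The second fact is the harder one. Discarding an influential vertex may make another vertex influential, and we must show that this cannot go on for long. For a function $f$ on $\{0,1\}^n$, call $t\in[n]$ an \emph{$\eps$-jump} if
\[\tv\big(f(y_1,\dots,y_{t-1},0,0,\dots,0),\ f(y_1,\dots,y_{t-1},1,0,\dots,0)\big)>\eps,\]
where $y_1,\dots,y_{t-1}$ are independent uniform bits. For the function which returns the position of the last $1$, every coordinate is a jump. Our key lemma says that polynomials cannot behave in this way, even if they have random parameters and each jump is only required to occur with very small probability.

\begin{lemma}\label{jump}
For all $k,D\ge0$ there is a constant $C$ with the following property. Let $|\Gamma|\le2^P$ and $n\ge P^C$, and let $x$ be drawn from a $(1/P)$-bounded product measure. Let $f(x,y)$, where $y\in\{0,1\}^n$, be a sum of $\Gamma$-valued functions, each depending on at most $D$ coordinates of $x$ and at most $k$ coordinates of $y$. Then for some $t\in[n]$,
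\[\P_x\big(t\text{ is a $(1/P)$-jump of }f(x,\cdot)\big)<e^{-P}.\]
\end{lemma}

We prove this by induction on $k$. For each character $\theta$, either $\theta f$ is extremely unbiased, or on a suitable interval of coordinates it is nearly a function of a few polynomials of lower degree.

Finally, Proposition~\ref{BU} requires a prime number of parts. When $\ell=p\ell'$, we apply the argument to a table in place of $F$. This produces $p$ sets with nearly the same prospects of being split into $\ell'$ parts with any given common value.

\section{Proof of the main result}\label{proof}

\subsection{Measuring a law}
The first step in the next proof is an analogue of the input reduction lemma of Chattopadhyay, Goodman and Gurumukhani~\cite{CGG} for polynomials over $\mathbb F_2$; see also~\cite{GKR}. The second step borrows the idea of randomly shifted distances from~\cite{MPX}.

\begin{lemma}\label{measure}
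Let $|\Gamma|\le2^P$, and let $\C N$ be the set of laws of $\Gamma$-valued polynomials of degree at most $k$ under $(1/P)$-bounded product measures. There are $M=\poly(P)$ functions $\psi_1,\dots,\psi_M\colon\C N\to\R$, each $1$-Lipschitz for $\tv$, such that $\tv(\nu,\nu')\le1/P$ whenever $|\psi_i(\nu)-\psi_i(\nu')|\le1/M$ for all $i$.
\end{lemma}

\begin{proof}
Let $0<\rho<1/2$, let $\nu\in\C N$ be the law of $f$ under $\mu$, and let $\nu_\omega$ be its law under $\mu_\omega$. Apply Proposition~\ref{sample} to each event $\{f=\gamma\}$ of probability at least $\rho/|\Gamma|$. For a suitable $m=\poly(P/\rho)$ we obtain
\[\E\,\tv(\nu,\nu_\omega)=\sum_\gamma\E\big(\nu(\gamma)-\nu_\omega(\gamma)\big)^+\le2\rho.\]
There are at most $|\Gamma|^{(m^2+1)^k}$ tables, so $\C N$ contains a $4\rho$-net of size $\exp(\poly(P/\rho))$.

Put $\eps=1/P$, take an $(\eps/8)$-net $\C N_0$ of size $e^H$ with $H=\poly(P)$, and let $\sigma=\eps/(8H+24)$. Define
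\[\psi(\nu)=\max_{c\in\C N_0}\big(\sigma\xi_c-\tv(\nu,c)\big),\]
where the $\xi_c$ are independent with $\P(\xi_c\le x)=\exp(-e^{-x})$. This function is always $1$-Lipschitz. Recall that for constants $a_c$, the maximum of the variables $\xi_c+a_c$ is distributed as a translate of a single $\xi_c$, so has density at most $1/e$, and that it is attained at $c$ with probability proportional to $e^{a_c}$. Hence, except with probability $e^He^{-\eps/(8\sigma)}=e^{-3}$, the maximum defining $\psi(\nu)$ is attained at distance less than $\eps/4$ from $\nu$. If $\tv(\nu,\nu')\ge\eps/2$, then the two maxima restricted to these balls are independent, and so
\[\P\big(|\psi(\nu)-\psi(\nu')|\le\sigma/2\big)\le e^{-1}+2e^{-3}<1/2.\]

Now take a $(\sigma/10)$-net $\C N_1$ of size $\exp(\poly(P))$. By the union bound, there are $\poly(P)$ outcomes of $\psi$ such that any two points of $\C N_1$ at distance at least $\eps/2$ are separated by more than $\sigma/2$ by one of them. Any two points of $\C N$ at distance more than $\eps$ are then separated by more than $\sigma/4$. Repeat functions if necessary to ensure that $M\ge4/\sigma$.
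\end{proof}

\subsection{Decomposing a form}
A \emph{$j$-form} on a finite set $V$ is a function $B$ from the $j$-subsets of $V$ to an abelian group; its \emph{degree} is $j$. A \emph{$j$-tuple} is a sequence $d=(d_1,\dots,d_j)$ of vectors in $\Z^V$ with pairwise disjoint supports, and its \emph{size} is $\sum_i\|d_i\|_1$. We identify a vertex with its unit vector, and extend $B$ to $j$-tuples by
\[B(d)=\sum d_1(v_1)\cdots d_j(v_j)B(\{v_1,\dots,v_j\}),\]
summed over distinct $v_1,\dots,v_j$. This expression is symmetric and multilinear. Fixing some of its arguments gives a \emph{contraction} of $B$, which is a form on the vertices outside their supports. We write $d_J$ for the subtuple of $d$ in a set $J$ of positions. If $\C B$ is a set of forms, a tuple is \emph{$\C B$-null} if every form in $\C B$ vanishes on all its subtuples of the appropriate length.

Let $1\le j<k$, let $E_1,\dots,E_s$ be integer-valued $j$-forms, and let $\mathbf a=(a_1,\dots,a_s)$ be non-negative integers whose sum $|\mathbf a|$ satisfies $1\le|\mathbf a|\le k/j$. Given a $(k-j|\mathbf a|)$-form $G$, define a $k$-form by
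\[(E^{\mathbf a}*G)(d)=\sum_{\C J}\Big(\prod_{(J,t)\in\C J}E_t(d_J)\Big)G(d_{\mathrm{rest}}).\]
Here $\C J$ runs over all unordered collections of disjoint $j$-subsets $J$ of $[k]$, each carrying a label $t\in[s]$, in which the label $t$ occurs $a_t$ times, and $d_{\mathrm{rest}}$ is the subtuple in the remaining positions. We call such a form \emph{decomposable}, and its \emph{factors} are the $E_t$ with $a_t>0$.

The next lemma is modelled on Mili\'cevi\'c's theorem~\cite{Mil} that a multilinear form over a finite field which vanishes on a variety of small codimension, defined by forms of lower order, has small partition rank; see also Janzer~\cite{Jan}. We need a version over the integers that tolerates errors, respects symmetry and uses only disjoint supports, so we give a direct proof.

\begin{lemma}\label{decomp}
For $0\le j<k$ and $K\ge2$ there is $S=\poly(K)$ with the following property. Let $q\le2^K$, let $\C B$ be a set of at most $K$ forms on $V$ with values in $\Z_q$ and degrees between $1$ and $j$, and let $T$ be a $k$-form on $V$ with values in a $\Z_q$-module. Then there are a set $X$ of at most $S$ vertices and a sum $T'$ of at most $S$ decomposable forms on $V\setminus X$ such that the value of $T-T'$ on each $k$-subset of $V\setminus X$ is a sum of at most $S$ terms $\pm T(d)$, where each $d$ is $\C B$-null and has size at most $S$.
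\end{lemma}

\begin{proof}
We use induction on $j$, for all $k>j$ at once. If $j=0$, every tuple is $\C B$-null and we take $T'=0$. Let $j\ge1$, and collect the forms of degree $j$ in $\C B$ into one form $B$ with values in $\Z_q^K$. We shall subtract decomposable forms from $T$ so as to replace the condition $B=0$ by conditions of lower degree.

\textsc{Choosing gadgets.} We choose $j$-tuples one after another, each of size at most $S_1$, where $S_1$ will be fixed shortly. At any moment, let $\C L$ consist of the forms in $\C B$ of degree less than $j$, together with all contractions of positive degree of forms in $\C B$ by one or more of the vectors chosen so far. The next tuple must be supported on unused vertices and be $\C L$-null.

The choices are made in $1+(k+1)2^kK^2$ rounds. In each round we continue, for as long as possible, to choose tuples whose $B$-value is not a signed sum of the earlier $B$-values of that round. By Proposition~\ref{signed}, a round contains at most $K^2$ tuples. So the final set $\C L$ has $\poly(K)$ members, with a bound independent of $S_1$, all of degree less than $j$. Take $S_1$ to be the value of $S$ which the induction hypothesis provides for this bound and for forms of degree $j$.

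Let $d$ be an $\C L$-null tuple, of any length, on the unused vertices. By considering the last tuple involved, with $d$ regarded as last of all, we see the following.
\begin{quote}
$(*)$ A form in $\C B$ vanishes on any list of distinct vectors taken from $d$ and the chosen tuples, unless it has degree $j$ and the vectors all come from $d$ or all come from one chosen tuple.
\end{quote}

Let $c_1,\dots,c_s$ be the $B$-values of the last round. If $g^1,\dots,g^u$ are the tuples of an earlier round, then $c_t=\sum_i\eps_iB(g^i)$ for some $\eps_i\in\{0,\pm1\}$, since that round could not be continued. By $(*)$, the tuple
\[\Big(\sum_i\eps_ig^i_1,\ \sum_ig^i_2,\ \dots,\ \sum_ig^i_j\Big)\]
has $B$-value $c_t$. We call it a \emph{gadget with label $t$}. Using a different round for every gadget, form families $\C G_1,\dots,\C G_{k+1}$, each containing $2^k$ gadgets of each label.

Apply the induction hypothesis to $B$ and $\C L$ on the unused vertices. Since the last round could not be continued, we find a set $V'$ of unused vertices with $|V\setminus V'|=\poly(K)$ on which
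\[B=B'+\sum_{t=1}^sE_tc_t.\]
Here $B'$ is a sum of at most $S_1$ decomposable forms, and the $E_t$ are integer-valued $j$-forms bounded by $S_1$ on $j$-subsets. Add the factors occurring in $B'$, reduced modulo $q$, to $\C L$, and call the result $\C L'$. Then $B'$ vanishes on $\C L'$-null $j$-tuples.

From now on we treat each vector of each gadget as a single new vertex, and adjoin these vertices to $V'$. A gadget is then a set of $j$ new vertices. A tuple on the enlarged set represents a tuple on $V$, whose size is larger by a factor of at most $\poly(K)$, and we evaluate $T$ accordingly. Extend $E_t$ by giving it the value $1$ on gadgets with label $t$ and $0$ on all other sets containing a new vertex.

Call a tuple $d$ \emph{admissible} if its projection to $V'$ is $\C L'$-null. A set $J$ of $j$ positions is \emph{dirty} if $E_t(d_J)\ne0$ for some $t$, and $d$ is \emph{clean} if it is admissible and has no dirty set. By $(*)$, if $d$ is admissible, then the forms in $\C B$ of degree less than $j$ vanish on its subtuples, and $B(d_J)=\sum_tE_t(d_J)c_t$. Hence clean tuples are $\C B$-null.

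All tuples below have size $\poly(K)$. We call a value \emph{negligible} if it is a sum of $\poly(K)$ terms $\pm T(d)$ with $d$ being $\C B$-null of size $\poly(K)$. The two inductions that follow have boundedly many steps, so the implicit exponents stay bounded.

\textsc{Subtracting decomposable forms.} Let $V_r$ consist of $V'$ and the vertices of $\C G_r\cup\dots\cup\C G_{k+1}$. We define a $k$-form $T_r$ on $V_r$ for $1\le r\le k+1$, starting from $T_1=T$. For $r\le k$ and each $\mathbf a$ with $|\mathbf a|=r$, fix a list $\gamma^{\mathbf a}$ of distinct gadgets from $\C G_r$ in which $a_t$ have label $t$, and put
\[T_{r+1}=T_r-\sum_{|\mathbf a|=r}E^{\mathbf a}*T_r(\gamma^{\mathbf a},\cdot).\]
The sum is omitted if $rj>k$.

\begin{claim*}
If $(g^1,\dots,g^i,d)$ is a $k$-tuple on $V_r$ consisting of $i<r$ gadgets followed by a clean tuple, then $T_r(g^1,\dots,g^i,d)$ is negligible.
\end{claim*}

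This holds for $r=1$. Assume it for $r$, and consider such a tuple on $V_{r+1}$ with $i\le r$. Its only dirty sets are the positions of the $i$ gadgets. So the subtracted sum vanishes on it if $i<r$. If $i=r$, the sum equals $T_r(\gamma^{\mathbf a},d)$, where $\mathbf a$ counts the labels of $g^1,\dots,g^r$. It therefore suffices to show that replacing one of $r$ gadgets, $g$ say, by an unused gadget $g'$ with the same label changes the value of $T_r$ negligibly.

Let $w=(g_1-g'_1,g_2+g'_2,\dots,g_j+g'_j)$. Then $(w,d)$ is clean. Expanding $w$ multilinearly gives $g$ with sign $+1$, $g'$ with sign $-1$, and boundedly many tuples $w'$ containing vertices of both gadgets. For each of the latter, $(w',d)$ is clean. Now apply the claim for $r$ to the other $r-1$ gadgets followed by $(w,d)$ or $(w',d)$. This proves the claim.

\textsc{Removing dirty sets.} We next show, by induction on $f\le2^k$, that $T_{k+1}(g^1,\dots,g^i,d)$ is negligible whenever $g^1,\dots,g^i$ are gadgets, $d$ is admissible with at most $f$ dirty sets, and the whole tuple avoids at least $f$ gadgets of each label in $\C G_{k+1}$. If $d$ is clean, this is the claim.

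Otherwise, let $J$ be dirty and take an avoided gadget $h^t$ of each label $t$. Form $d^+$ from $d$ by adding $-\sum_tE_t(d_J)h^t_1$ in the first position of $J$, and $\sum_th^t_u$ in its $u$th position for $2\le u\le j$. Then $E_t(d^+_J)=0$ for all $t$, while the values on all other sets of positions are unchanged. So $d^+$ has fewer dirty sets than $d$.

Expanding $d^+$ gives $d$, together with an integer combination, of total weight $\poly(K)$, of tuples in which some positions in $J$ are occupied by single vertices of the $h^t$. In such a tuple, a set containing one of these positions is not dirty, unless the new vertices form a whole gadget; in that event we move this gadget to the list $g^1,\dots,g^i$. In either case fewer than $f$ dirty sets remain. Thus the induction hypothesis applies to $d^+$ and to every term of its expansion except $d$, and the assertion for $d$ follows.

In particular, $T_{k+1}$ is negligible on $\C L'$-null tuples on $V'$ of size $\poly(K)$. Moreover, on $V'$ the form $T-T_{k+1}$ is a sum of $\poly(K)$ decomposable forms. Since the forms in $\C L'$ have degree less than $j$, we finish by applying the induction hypothesis to $T_{k+1}$ and $\C L'$ on $V'$.
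\end{proof}

For a form $B$, write $B[y]=\sum_JB(J)\prod_{v\in J}y_v$ for the associated polynomial on $\{0,1\}^V$. Comparing the multilinear terms of degree $k$ shows that
\begin{equation}\label{lower}
(E^{\mathbf a}*G)[y]=G[y]\prod_t\binom{E_t[y]}{a_t}+H(y),
\end{equation}
where $H$ has degree at most $k-1$. Here the binomial coefficients are integer-valued on the cube, so their multilinear expansions have integer coefficients. If $G$ takes values in $\Z_q$, then~\eqref{lower} is determined by $G[y]$, $H(y)$ and the factors $E_t[y]$ modulo $k!q$. These are at most $k+2$ polynomials of degree at most $k-1$.

\subsection{Jumps}
Let $T$ be a $k$-form with values in $\R/\Z$. An \emph{$(R,S,\eta)$-diagonal} for $T$ consists of $k$-tuples $g^1,\dots,g^R$ of size at most $S$, with disjoint supports, such that $\|T(g^t)\|\ge\eta$ for all $t$ and $T$ vanishes on every other choice of $k$ of the $kR$ vectors. The \emph{leading form} of a polynomial of degree at most $k$ on $\{0,1\}^V$ is the $k$-form of its multilinear coefficients of degree $k$.

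\begin{lemma}\label{weyl}
Let $k\ge1$, $R=P^3$ and $S=\poly(P)$, where $P$ is sufficiently large, and let $0<\eta<1$. There is an integer $N\le\poly(P)/\eta^2$ with the following property. If $f\colon\{0,1\}^V\to\R/\Z$ has degree at most $k$, and its leading form $T$ has $N$ disjointly supported $(R,S,\eta)$-diagonals, then $|\E\, e(f(y))|\le e^{-3P}$ for uniformly random $y$.
\end{lemma}

\begin{proof}
Let $u$ be least with $2^u\ge2RS^2$, so that $u=O(\log P)$. Put $\eta'=\eta/(2^{(u+2)k}S)$ and $N=\lceil R/\eta'^2\rceil$. Let $U_i$ be the union of the supports of the $i$th vectors of all the tuples in the $N$ diagonals.

Fix the variables outside $U_1\cup\dots\cup U_k$, and apply the Cauchy--Schwarz inequality once for each of $U_2,\dots,U_k$. A monomial survives the resulting differencing only if it meets each of these sets, so the differenced polynomial is affine in the variables of $U_1$. We obtain
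\begin{equation}\label{CS}
|\E\, e(f)|^{2^{k-1}}\le\E\prod_{v\in U_1}\big|\cos\big(\pi T(v,w_2,\dots,w_k)\big)\big|,
\end{equation}
where $w_i=y_i-y_i'$ and the $y_i,y_i'$ are independent and uniform in $\{0,1\}^{U_i}$.

Consider one diagonal $g^1,\dots,g^R$, and let $W_i$ be the part of $U_i$ that it occupies. Call it \emph{quiet} if $\|T(v,w_2,\dots,w_k)\|<\eta'$ for all $v\in W_1$. We claim that it is quiet with probability at most $e^{-P^2}$. Condition on everything except the restrictions of $y_i$ to $W_i$ for $2\le i\le k$, and let $\beta$ be the conditional probability of being quiet.

Take independent samples $y_i^0,\dots,y_i^u$ of each of these restrictions, and put $z_i=\sum_{b<u}2^b(y_i^b-y_i^u)$. By Proposition~\ref{box}, with probability at least $\beta_1=\beta^{(u+1)^{k-1}}$ all combinations of the samples are quiet. The coefficients defining $z_i$ sum to zero, and their absolute values sum to less than $2^{u+1}$. In this event, therefore, multilinearity gives
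\begin{equation}\label{small}
\|T(g^t_1,z_2,\dots,z_k)\|<2^{-k}\eta\quad\text{for all }t\in[R].
\end{equation}
Given the $y_i^u$, the point $z=(z_2,\dots,z_k)$ is uniform in an integer box of side $2^u$ and dimension at most $RS$. So~\eqref{small} holds on at least a proportion $\beta_1$ of some such box. Extending this box by $S$ in every direction increases its volume by a factor of at most $e$. By averaging, there is a $z$ for which the point
\[\Big(z_i+\sum_t\eps_{i,t}\,g_i^t\Big)_{2\le i\le k}\]
satisfies~\eqref{small} for at least a proportion $\beta_1/e$ of all $\eps_2,\dots,\eps_k\in\{0,1\}^R$.

Apply Proposition~\ref{box} again, with two samples $\eps_i,\eps'_i$ for each $i$. If all $2^{k-1}$ combinations satisfy~\eqref{small}, then taking their alternating sum shows that
\[\Big\|T(g^t)\prod_{i=2}^k(\eps_{i,t}-\eps'_{i,t})\Big\|<\eta\]
for every $t$, so each of these products vanishes. Hence $(\beta_1/e)^{2^{k-1}}\le(1-2^{1-k})^R$. This gives $\beta\le e^{-P^2}$, as claimed; when $k=1$ it gives $\beta=0$.

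By Markov's inequality, with probability at least $1-2e^{-P^2}$ at least half of the diagonals are not quiet. As $|\cos\pi x|\le\exp(-4\|x\|^2)$, the right side of~\eqref{CS} is at most $2e^{-P^2}+e^{-2R}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{jump}]
We use induction on $k$, for all $D$ at once; the case $k=0$ is trivial. Replacing $P$ by a bounded power of itself, we may assume that $P$ is large. We first treat a polynomial $f(y)$ with no parameter $x$. Let $T$ be its leading form, and let $q=|\Gamma|$.

\textsc{Active and inactive characters.} Let $R=P^3$, and let $S$ be given by Lemma~\ref{decomp} for $j=k-1$ and $K=(kR)^k$. We shall fix an integer $n_1=\poly(P)$ below, depending only on $P$, $S$ and $k$. Put
\[\eta=\frac1{2P^8Sn_1^k},\qquad n_2=(n_1+1)\big(P(R+1)S+1\big),\]
and let $N$ be given by Lemma~\ref{weyl}. We may assume that $[n]$ contains $N(P+1)$ consecutive intervals $I_1,I_2,\dots$, each of length $n_2$. A character $\theta$ is \emph{active} on an interval if $\theta T$ has an $(R,S,\eta)$-diagonal supported there.

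Suppose that $\theta$ is inactive on $I$. Take an $(R',S,\eta)$-diagonal for $\theta T$ in $I$ with $R'<R$ maximal, and let $\C B$ consist of the contractions of $\theta T$ by between $1$ and $k-1$ of its vectors. These take values in $q^{-1}\Z/\Z\cong\Z_q$. By maximality, $\|\theta T(d)\|<\eta$ for every $\C B$-null tuple $d$ of size at most $S$ on the rest of $I$. So Lemma~\ref{decomp} gives a set $X_\theta\subset I$ of size at most $(R+1)S$ and a sum $T_\theta$ of at most $S$ decomposable forms such that
\begin{equation}\label{approx}
\|\theta T(J)-T_\theta(J)\|\le S\eta\quad\text{for every $k$-subset $J$ of }I\setminus X_\theta.
\end{equation}

\textsc{Choosing an interval.} Let $\Theta_i$ be the set of characters that are active on fewer than $N$ of $I_1,\dots,I_{i-1}$. We claim that for some $i$, every member of $\Theta_i$ is a signed sum of at most $P$ characters inactive on $I_i$. If not, choose a counterexample $\theta_i\in\Theta_i$ for each $i$, and join $i$ to those $i'<i$ for which $\theta_i$ is active on $I_{i'}$. This graph is $N$-colourable, so it has an independent set of size $P+1$. By Proposition~\ref{signed}, the corresponding characters have a non-trivial vanishing signed sum. If $i$ is the least index occurring in it, then $\theta_i$ is a signed sum of at most $P$ later characters, all inactive on $I_i$. This is a contradiction.

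Fix $i$ as in the claim. By Proposition~\ref{signed}, there is a set $\Lambda$ of at most $P$ characters inactive on $I_i$ of which every character inactive on $I_i$ is a signed sum. Thus every member of $\Theta_i$ is a sum of at most $P^2$ elements of $\pm\Lambda$. By the choice of $n_2$, there is an interval $I'\subset I_i$ of length $n_1$ which avoids $X_\theta$ for all $\theta\in\Lambda$.

\textsc{Lowering the degree.} Write $x$ for the variables before $I'$ and $z$ for those in $I'$, and set all later variables to zero. Let $g(x,z)$ be the vector consisting of $f(x,z)-T[z]$ and, for each $\theta\in\Lambda$, the polynomials of degree at most $k-1$ that determine $T_\theta[z]$ by~\eqref{lower}. Each monomial of $g$ involves at most $k$ coordinates of $x$ and at most $k-1$ of $z$. Its values lie in a group of order at most $q(k!q)^{(k+2)SP}$, a bound that does not involve $n_1$ or $\eta$.

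By the induction hypothesis, we can therefore fix $n_1=\poly(P)$ so that some $t\in I'$ has the following property. Let $z^0$ and $z^1$ be uniform before $t$, zero after $t$, and equal to $0$ and $1$ respectively at $t$. Then the average over uniform $x$ of $\tv(g(x,z^0),g(x,z^1))$ is at most $1/(2P)$.

Couple $z^0$ and $z^1$, given $x$, so that $g(x,z^0)=g(x,z^1)$ with overall probability at least $1-1/(2P)$. Put $\xi_0=f(x,z^0)$ and $\xi_1=f(x,z^1)$. When the values of $g$ agree, we have $\xi_0-\xi_1=T[z^0]-T[z^1]$ and $T_\theta[z^0]=T_\theta[z^1]$ for $\theta\in\Lambda$. By~\eqref{approx}, it follows that
\[\|\theta(\xi_0-\xi_1)\|\le P^2\cdot2S\eta n_1^k=P^{-6}\quad\text{for all }\theta\in\Theta_i.\]
For $\theta\notin\Theta_i$, Lemma~\ref{weyl} bounds both $|\E\,e(\theta\xi_0)|$ and $|\E\,e(\theta\xi_1)|$ by $e^{-3P}$. Proposition~\ref{smooth} now gives $\tv(\xi_0,\xi_1)\le1/(2P)+O(P^{-2})\le1/P$. So $t$ is not a $(1/P)$-jump, which proves the lemma for degree $k$ in the absence of parameters.

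\textsc{Restoring the parameters.} Now let $f(x,y)$ be as in the statement. Setting later variables to zero, we may assume that $n=P^C$, where $C$ is a large integer. Suppose that for every $t$, the event $W_t$ that $t$ is a $(1/P)$-jump of $f(x,\cdot)$ has probability at least $e^{-P}$. Take $m=16P^2$. By Proposition~\ref{sample} and Chebyshev's inequality, an $m$-sample of $x$ has a hybrid in $W_t$ with probability at least $1/2$. So there are $u=\lfloor\log_2n\rfloor+1$ samples whose hybrids together meet every $W_t$.

Let $f^*(y)$ be the list of the tables of $f(\cdot,y)$ for these samples. It is a polynomial of degree at most $k$ with values in a group of order at most $2^{P'}$, where $P'=Pu(m^2+1)^D$. Since $f^*(y)$ determines $f(x,y)$ for each hybrid $x$, every $t\in[n]$ is a $(1/P)$-jump of $f^*$. The case already proved then gives $P^C\le\poly(P')$. As $u=O(C\log P)$, this is false for sufficiently large $C$.
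\end{proof}

\subsection{Choosing what to discard}
Let $f(A,\omega)$ be a function of a set $A\subset V$ and of auxiliary random variables $\omega$. Given disjoint sets $X,Z\subset V$, let $Y$ be the union of $X$ and a uniformly random subset of $Z$, chosen independently of $\omega$. For fixed $A$, write $\nu_A$ for the law of $f(A\setminus Y,\omega)$.

\begin{lemma}\label{pool}
Let $f(A,\omega)$ be a polynomial of degree at most $k$ with values in a group of order at most $2^P$, where $\omega$ has a $(1/P)$-bounded product distribution. Let $A$ be $\alpha$-random, where $1/P\le\alpha\le1/2$. Then there are disjoint $X,Z\subset V$ with $|X\cup Z|=\poly(P)$ such that for every $v\in V$,
\[\P\big(\tv(\nu_{A\cup\{v\}},\nu_{A\setminus\{v\}})>1/P\big)\le e^{-P}.\]
\end{lemma}

\begin{proof}
Put $\eps=1/P$ and $\delta=\alpha\eps e^{-P}/2$. Given $(X,Z)$ and $v\notin X$, let $Y'=Y\setminus\{v\}$. Say that $v$ is \emph{sensitive} at $(A,\omega)$ if
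\[\tv\big(f(A\setminus Y',\omega),\ f(A\setminus(Y'\cup\{v\}),\omega)\big)>\eps/2,\]
where only $Y'$ is random. Let $s(v)$ be the probability of this over $(A,\omega)$. The distance in the statement is zero for $v\in X$. For $v\notin X$ it is at most $\eps/2$ plus the probability over $\omega$ that $v$ is sensitive at $(A\cup\{v\},\omega)$, and this last probability has mean at most $s(v)/\alpha$. By Markov's inequality, it suffices to arrange that $s(v)\le\delta$ for all $v\notin X$. We do so in two phases, using a number $L=\poly(P)$ that is specified in the second.

In the first phase $X$ is empty. Start with $Z$ empty, and as long as some $v\notin Z$ has $s(v)>2^{-L}\delta$, add it to $Z$. If $v_1,v_2,\dots$ are the vertices added, then each $t$ is an $(\eps/2)$-jump of
\[y\mapsto f\big(A\setminus\{v_i:y_i=1\},\omega\big)\]
with probability more than $2^{-L}\delta$. By Lemma~\ref{jump}, this phase ends with a set $Z=Z_0$ of size $\poly(P+L)$.

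In the second phase, as long as some $v\in Z$ has $s(v)>\delta$, move it from $Z$ to $X$. List the vertices moved as $u_1,u_2,\dots$ in \emph{reverse} order of moving. Let $Y_0$ be a uniformly random subset of the final set $Z$, and consider the polynomial
\[y\mapsto f\big(A\setminus(Y_0\cup\{u_i:y_i=0\}),\omega\big),\]
with parameters $(A,\omega,Y_0)$. Just before $u_t$ was moved, the vertices $u_i$ with $i>t$ formed $X$, and those with $i<t$ were in $Z$. If $u_t$ was then sensitive at $(A,\omega)$, convexity of $\tv$ shows that $t$ is an $(\eps/4)$-jump of this polynomial for at least a proportion $\eps/4$ of the sets $Y_0$. So every $t$ is an $(\eps/4)$-jump with probability at least $\eps\delta/4$. Lemma~\ref{jump} gives $|X|=\poly(P)$, with a bound that does not depend on $Z_0$. We take $L$ to be this bound.

At the end, $s(v)\le\delta$ for all $v\in Z$. A vertex $v\notin Z_0$ is sensitive at $(A,\omega)$ for the final pair $(X,Z)$ precisely when it is sensitive at $(A\setminus X,\omega)$ for the pair $(\emptyset,Z_0)$. The set $A\setminus X$ is distributed as $A$ conditioned on missing $X$, an event of probability at least $2^{-L}$. Hence $s(v)\le2^L\cdot2^{-L}\delta=\delta$.
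\end{proof}

\subsection{Constructing a splitting}\label{construct}
Let $F$ and $P$ be as in Theorem~\ref{main}, and let $V=[n]$. An \emph{$\ell$-rule} is a function $\pi\colon V\to\{0\}\cup\{1,2^{-1},\dots,2^{-\ell}\}$, and its \emph{cost} is the number of vertices with $\pi(v)\ne1$. Given $U\subset V$, keep each $v\in U$ with probability $\pi(v)$ and place each kept vertex in a uniformly random one of $\ell$ parts, making all choices independently. We call $U$ \emph{$(\ell,\pi,K)$-splittable} if $F$ takes the same value on all the parts with probability at least $e^{-K}$. Theorem~\ref{main} follows from the next lemma on taking $\alpha=1$ and $Q=P$.

\begin{lemma}\label{split}
For every $\ell$ there is $K=\poly(P)$, depending only on $k$, $\ell$ and $P$, with the following property. For every fixed $\alpha\in(0,1]$ and every $Q\ge P$, there is an $\ell$-rule $\pi$ of cost $\poly(Q)$ such that an $\alpha$-random set is $(\ell,\pi,K)$-splittable with probability at least $1-e^{-Q}$.
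\end{lemma}

\begin{proof}
The case $\ell=1$ is trivial. Write $\ell=p\ell'$ with $p$ prime, and let $K'$ be the value of $K$ given by induction for $\ell'$.

\textsc{The auxiliary polynomial.} Let $\pi'$ be an $\ell'$-rule, to be chosen shortly. Encode the associated random choices by independent variables $x_v\in\{0,1,\dots,\ell'\}$, where $0$ means that $v$ is not kept. Their distribution $\mu$ is $\lambda$-bounded for $\lambda=2^{-\ell'}/\ell'$. Put
\[\mathbf F(A,x)=\big(F(\{v\in A:x_v=i\})\big)_{1\le i\le\ell'}.\]
Let $\omega$ be an $m$-sample from $\mu$, where $m=\lceil128K'/\lambda\rceil$, and let $f(A,\omega)$ be the table of $\mathbf F(A,\cdot)$. By Section~\ref{sampling}, $f$ is a polynomial of degree at most $k^2+2k$ in $(A,\omega)$, with values in a group of order $\exp(\poly(P))$. The distribution of $\omega$ is $(1/m)$-bounded.

Whatever sets $X$ and $Z$ we use to define the laws $\nu_A$ of $f$, Lemma~\ref{measure} supplies $M=\poly(P)$ functions $\psi_i$, each $1$-Lipschitz, such that
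\begin{equation}\label{close}
\max_i|\psi_i(\nu_A)-\psi_i(\nu_{A'})|\le\frac1M\quad\Longrightarrow\quad\tv(\nu_A,\nu_{A'})\le\frac1{4p}.
\end{equation}
Let $N=(p-1)M$, and let $\C S$ be the set of maps $s\colon V\to\Z_p$ with $s(v)\ne s(v+1)$ for at most $2N$ values of $v$. Then $|\C S|\le(pn)^{2N+1}=\exp(\poly(P))$. Neither $M$ nor $\C S$ depends on $\alpha$, $Q$ or $\pi'$.

\textsc{Choosing the rule.} Put $\delta=e^{-Q}/(2p(n+1)|\C S|)$, and let $A$ be $(\alpha/p)$-random. Lemma~\ref{pool}, applied with a parameter of size $\poly(Q)$, gives sets $X,Z$ with $|X\cup Z|\le L=\poly(Q)$ such that, for each $v$, with probability at least $1-\delta$,
\begin{equation}\label{stable}
\tv(\nu_{A\cup\{v\}},\nu_{A\setminus\{v\}})\le\frac1{2NM}.
\end{equation}
The sets $X$ and $Z$ depend on $\pi'$, but the bound $L$ does not. We may therefore first choose $\pi'$, by induction, to have cost $\poly(Q)$ and to make $A$ be $(\ell',\pi',K')$-splittable with probability at least $1-4^{-L}\delta$, and then choose $X$ and $Z$. Let $\pi$ equal $0$ on $X$, $\pi'/2$ on $Z$, and $\pi'$ elsewhere. This is an $\ell$-rule of cost $\poly(Q)$.

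Call $A$ \emph{good} if~\eqref{stable} holds for every $v$ and $A\setminus Y$ is $(\ell',\pi',K')$-splittable for every $Y\subset X\cup Z$. For fixed $Y$, the set $A\setminus Y$ is distributed as $A$ conditioned on an event of probability at least $2^{-L}$. So $A$ is good with probability at least $1-(n+1)\delta$.

Let $U$ be $\alpha$-random and let $\chi\colon V\to\Z_p$ be uniformly random. For $s\in\C S$ and $j\in\Z_p$, the set
\[A_j(s)=\{v\in U:\chi(v)+s(v)=j\}\]
is $(\alpha/p)$-random. All these sets are therefore good with probability at least $1-e^{-Q}/2$. Consequently, with probability at least $1-e^{-Q}$, the set $U$ is such that they are all good for at least half of the colourings $\chi$. Fix such a set $U$. We shall show that it is splittable.

\textsc{Equalising the laws.} Fix $\chi$ for which all the sets $A_j(s)$ are good. Regard a point $w$ of the join of $N+1$ copies of $\Z_p$ as a labelled division of $[0,n]$. Choose $s(v)$, independently for each $v$, to be the label of a uniformly random point of $[v-1,v]$. Every possible outcome $s$ lies in $\C S$, and at most $N$ of its coordinates are undetermined. The map
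\[w\mapsto\big(\E\,\psi_i(\nu_{A_0(s)})\big)_{1\le i\le M}\]
is continuous. By Proposition~\ref{BU}, there is a $w$ for which each $\E\,\psi_i(\nu_{A_j(s)})$ is independent of $j$.

Any two possible outcomes $s$ are joined by at most $N$ single-coordinate changes through possible outcomes. By~\eqref{stable}, each $\psi_i(\nu_{A_j(s)})$ is therefore always within $1/(2M)$ of its mean. So, by~\eqref{close}, any outcome $s$ satisfies $\tv(\nu_{A_j(s)},\nu_{A_0(s)})\le1/(4p)$ for all $j$.

Call a partition $U=A_0\cup\dots\cup A_{p-1}$ \emph{balanced} if $A_0$ is good and $\tv(\nu_{A_j},\nu_{A_0})\le1/(4p)$ for all $j$. We have shown that for at least half of all $\chi$, some $\chi+s$ with $s\in\C S$ gives a balanced partition. Hence a uniformly random partition of $U$ is balanced with probability at least $1/(2|\C S|)$.

\textsc{Finding a common value.} Fix a balanced partition. Couple random tables $\tau_j$ with laws $\nu_{A_j}$ so that they are all equal with probability at least $3/4$. Each table determines a distribution on $\Gamma^{\ell'}$: for the table $f(A_j\setminus Y,\omega)$, this is the law of $\mathbf F(A_j\setminus Y,\cdot)$ under $\mu_\omega$.

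Since $A_0$ is good, Proposition~\ref{sample} and Chebyshev's inequality show that, with probability at least $3/4$, the distribution determined by $\tau_0$ gives mass at least $e^{-K'}/2$ to the constant vectors. It follows that there is a fixed $\gamma\in\Gamma$ such that, with probability at least $1/(2|\Gamma|)$, all $p$ tables give mass at least $e^{-K'}/(2|\Gamma|)$ to $(\gamma,\dots,\gamma)$. Taking expectations and using $\E\,\mu_\omega=\mu$, we find that for every $j$,
\[\P_{Y,x}\big(\mathbf F(A_j\setminus Y,x)=(\gamma,\dots,\gamma)\big)\ge\frac{e^{-K'}}{4|\Gamma|^2}.\]
These $p$ events are independent, because the sets $A_j$ are disjoint.

Choosing a uniformly random partition of $U$ into $p$ sets, and then choosing $Y$ and $x$, is exactly the random division of $U$ into $\ell$ parts prescribed by $\pi$. So $F$ takes the same value on all $\ell$ parts with probability at least
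\[\frac1{2|\C S|}\Big(\frac{e^{-K'}}{4|\Gamma|^2}\Big)^p\ge e^{-K},\]
where $K=\poly(P)$ does not depend on $\alpha$ or $Q$. This proves the lemma, and with it Theorem~\ref{main}.
\end{proof}

\section{Conclusion}\label{conc}

The bound in Theorem~\ref{main} has the right form, although the exponent produced by our argument is very large. For a fixed number of colours, we have not determined the true order of the waste in Theorem~\ref{hyper}. The lower bound of Caro and Yuster is only of order $\log\log n$, and our proof makes almost no use of the fact that the coefficients of an edge count are all $0$ or $1$.

\begin{problem}
For fixed $k$, $r$ and $\ell$, does Theorem~\ref{hyper} remain true with only $(\log\log n)^{O(1)}$ vertices omitted?
\end{problem}

Our argument adjusts each part separately, and so it says nothing about edges that meet several parts. It would be interesting to control these as well.

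\begin{problem}
Does every $k$-uniform hypergraph have disjoint vertex sets $A_1,\dots,A_\ell$ of equal size, omitting $(\log n)^{O(1)}$ vertices, such that the number of edges with exactly $k_i$ vertices in $A_i$ for each $i$, where $k_1+\dots+k_\ell=k$, is a symmetric function of $(k_1,\dots,k_\ell)$?
\end{problem}

Finally, the topological step leaves open the question of efficiency.

\begin{problem}
For fixed $k$, $r$ and $\ell$, can the sets in Theorem~\ref{hyper} be found in polynomial time?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{AMU} M. Axenovich, R. Martin and T. Ueckerdt, \emph{Twins in graphs}, European J. Combin. \textbf{39} (2014), 188--197.

\bibitem{BSS} I. B\'ar\'any, S. B. Shlosman and A. Sz\H{u}cs, \emph{On a topological generalization of a theorem of Tverberg}, J. London Math. Soc. (2) \textbf{23} (1981), 158--164.

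\bibitem{BKNS} B. Bollob\'as, T. Kittipassorn, B. Narayanan and A. Scott, \emph{Disjoint induced subgraphs of the same order and size}, European J. Combin. \textbf{49} (2015), 153--166.

\bibitem{CY} Y. Caro and R. Yuster, \emph{Large disjoint subgraphs with the same order and size}, European J. Combin. \textbf{30} (2009), 813--821.

\bibitem{CGG} E. Chattopadhyay, J. Goodman and M. Gurumukhani, \emph{Extractors for polynomial sources over $\mathbb F_2$}, arXiv:2309.11019.

\bibitem{DF} M. Dupr\'e la Tour and K. Fujii, \emph{Discrepancy and fair division for non-additive valuations}, arXiv:2509.16802.

\bibitem{GKR} B. Ghazi, P. Kamath and P. Raghavendra, \emph{Dimension reduction for polynomials over Gaussian space and applications}, arXiv:1708.03808.

\bibitem{HMMS} A. Hollender, P. Manurangsi, R. Meka and W. Suksompong, \emph{Discrepancy beyond additive functions with applications to fair division}, arXiv:2509.09252.

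\bibitem{Jan} O. Janzer, \emph{Polynomial bound for the partition rank vs the analytic rank of tensors}, Discrete Anal. (2020), Paper No.~7.

\bibitem{LSZ} A. Lampert, A. Snowden and T. Ziegler, \emph{Polynomial bounds for Birch's theorem}, arXiv:2512.00697.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem{Mil} L. Mili\'cevi\'c, \emph{Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. \textbf{29} (2019), 1503--1530.

\bibitem{MPX} G. L. Miller, R. Peng and S. C. Xu, \emph{Parallel graph decompositions using random shifts}, Proc. 25th ACM Symposium on Parallelism in Algorithms and Architectures, 2013, 196--203.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
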